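\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\zg}{z_{\rm graz}}
\newcommand{\Pin}{P_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short unfolding of resonant grazing bifurcations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a periodic motion of a forced oscillator first touches a wall, it can generate periodic motions with one impact per period. Simpson and Ghosh recently proved that at resonance these motions have saddle-node and period-doubling curves with quadratic tangency to the grazing curve, and computed the quadratic coefficients. They also proved a conjecture of Nordmark on when such motions exist. In this paper we give a shorter proof of all of these results. We express the bifurcation parameter as a function of the impact velocity, and use two determinant identities to read both curves from the quadratic part of this function. The singular Jacobian matrix of the Poincar\'e map is never expanded, and one calculation covers every period. Nordmark's conjecture follows by counting the zeros of a damped sinusoid. The argument needs three derivatives instead of five, and gives curves that are smoother by one derivative.
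\end{abstract}

\section{Introduction}
\label{sec:intro}

Machines with clearances, such as gears and rotors, change behaviour abruptly when their parts begin to strike one another. In a rigid-body model the onset of impacts is a {\em grazing bifurcation}: a periodic solution touches a wall with zero velocity \cite{DiBu08}. The simplest solutions born there make $p \ge 1$ loops near the grazing solution and hit the wall once. Following \cite{ChOt94,SiGh26}, we call these $p$-loop MPSs (maximal periodic solutions).

Nordmark \cite{No91} found that grazing puts a square root into the Poincar\'e map, and for this reason MPSs are normally born unstable. Ivanov \cite{Iv93} noticed that resonance can stabilise the one-loop MPS. The associated saddle-node and period-doubling curves were studied for linear oscillators by Foale \cite{Fo94} and Peterka \cite{Pe96}, and for a micro-actuator by Dankowicz and Zhao \cite{DaZh05}. Resonances with $p \ge 2$ were analysed by Nordmark \cite{No01} and Thota {\em et al.}~\cite{ThZh06}, and have lately been explored numerically in the limit of zero damping \cite{GoSi26}.

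A rigorous and general unfolding was given by Simpson and Ghosh \cite{SiGh26}. They locate MPSs as zeros of the smooth VIVID function of \cite{GhSi25}. To find the bifurcation curves they return to the singular Poincar\'e map and expand the trace and determinant of its Jacobian matrix, treating $p=1$ and $p \ge 2$ separately. They also confirm Nordmark's conjectured conditions for an MPS to be {\em admissible}, meaning that its other $p-1$ loops miss the wall. This part uses closed-form sums of eigenvalues, a deformation to a boundary case, and the convexity of a polygonal path.

The aim of this paper is to reprove the four theorems of \cite{SiGh26} more simply. We write the zeros of the VIVID function as a single branch $\mu = M(y,\eta)$, where $y$ is the impact velocity and $\mu$ and $\eta$ are parameters. Three observations then do the work.
\begin{enumerate}
\item[(i)] To first order an impact only shifts the phase. So one $2 \times 2$ linear equation gives the slope of $M$ and the position of every loop, with or without resonance.
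\item[(ii)] The stability multipliers are the roots of $\det(L - \lambda N)$, where the matrices $L$ and $N$ are smooth through grazing. The value at $\lambda = 1$ is a non-zero multiple of $\partial_y M$, and the values at $\lambda = \pm 1$ add up to $2 \det L + 2 \det N$. So the period-doubling curve needs no expansion of its own.
\item[(iii)] Under Nordmark's conditions, the differences between the peaks of successive loops change sign only once. This gives admissibility.
\end{enumerate}

Several ingredients are borrowed. Solving the VIVID equation for the phase and $\mu$ was done numerically in \cite{GhSi25}, and analytically at resonance in \cite{SiGh26}. The local expansions in Lemma \ref{le:local} are standard \cite{No01,DiBu08,SiGh26}, and the regularity of the determinant at grazing was noted in \cite{KuBa11}. The conclusions of the first two steps of Lemma \ref{le:adm} are in \cite{SiGh26}, with longer proofs. Relating folds to the multiplier $1$, and bounding sign changes by counting zeros, are classical techniques \cite{Ku04,Ka68}. Everything we need is proved below, apart from textbook facts such as the implicit function theorem.

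In \S\ref{sec:results} we state the results, and in \S\ref{sec:example} we evaluate them for a linear oscillator. The proofs occupy \S\ref{sec:generic} and \S\ref{sec:resonant}, and \S\ref{sec:conc} contains closing comments.

\section{Main results}
\label{sec:results}

\subsection{Impacting hybrid systems}

We use the setting and most of the notation of \cite{SiGh26}. An object with position $x \le 0$ obeys $\ddot{x} = F(x,\dot{x},t;\mu,\eta)$, where $F$ has period $\frac{2\pi}{\omega}$ in $t$, and $\omega = \omega(\mu,\eta) > 0$. In terms of the velocity $y$ and the phase $z = \omega t ~{\rm mod}~ 2\pi$,
\begin{equation}
\dot{x} = y, \qquad \dot{y} = F \left( x,y,\tfrac{z}{\omega};\mu,\eta \right), \qquad \dot{z} = \omega.
\label{eq:ode}
\end{equation}
On reaching the wall $\Sigma = \{ x = 0 \}$ with $y > 0$, the pair $(y,z)$ is replaced by
\begin{equation}
R(y,z;\mu,\eta) = \big( {-y} \Phi(y,z;\mu,\eta),\; z + y \Psi(y,z;\mu,\eta) \big),
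\label{eq:reset}
\end{equation}
where $\Phi > 0$. We say the system is $C^k$ if $F$, $\omega$, and $R$ are $C^k$. As usual, $F$ is extended to $x > 0$, and $R$ to $y < 0$, with the same smoothness.

\subsection{Grazing and the global map}

\begin{assumption}
For $\mu = 0$ and each $\eta$ near $0$, the ODEs \eqref{eq:ode} have a periodic orbit $\Gamma_\eta$, depending continuously on $\eta$. It meets $\Sigma$ only at a point $(0,0,z_{{\rm graz},\eta})$, and $F < 0$ at this point.
\label{as:graz}
\end{assumption}

Write $\zg = z_{{\rm graz},0}$, and let $\Pi$ be a small piece of the plane $y = 0$ around $(0,0,\zg)$. The flow of \eqref{eq:ode}, with impacts ignored, is transverse to $\Pi$. It therefore defines a $C^k$ return map $P(x,z;\mu,\eta)$, called $P_{\rm global}$ in \cite{SiGh26}. We write $\rD$ for the Jacobian matrix with respect to the two state variables. At the grazing point let
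\[
A = [a_{ij}] = \rD P, \qquad b = (b_1,b_2) = \partial_\mu P, \qquad \tau = {\rm trace}(A), \qquad \delta = \det(A),
\]
and let $\phi = \Phi$, $\psi = \Psi$, and $\gamma = -F > 0$. Also let
\begin{equation}
\alpha = 1 + \phi - \frac{\gamma \psi}{\omega}, \qquad \beta = (1 - a_{22}) b_1 + a_{12} b_2 \,.
\label{eq:alphabeta}
\end{equation}
These quantities are functions of $\eta$ along the grazing curve $\mu = 0$. They are evaluated at $\eta = 0$ unless stated otherwise, and a prime denotes the derivative along this curve at $\eta = 0$. We work in the region
\[
\cT = \big\{ (\tau,\delta) \,\big|\, 0 < \delta < 1, \ |\tau| < \delta + 1 \big\},
\]
where the eigenvalues $\lambda_1$ and $\lambda_2$ of $A$ lie inside the unit circle.

\subsection{Maximal periodic solutions}

A {\em $p$-loop MPS} is a periodic solution of \eqref{eq:ode}--\eqref{eq:reset} that closes after $p$ loops near $\Gamma_0$ and has one impact per period. All statements about MPSs refer to a sufficiently small neighbourhood of $\Gamma_0$, with $p$ fixed.

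Define $S_0 = 0$, $S_1 = 1$, and $S_{n+1} = \tau S_n - \delta S_{n-1}$, so that $S_n = \sum_{i=1}^n \lambda_1^{n-i} \lambda_2^{i-1}$. For $p \ge 2$ let
\[
H_p(\tau,\delta) = \sum_{n=1}^{p-1} \delta^{1-n} S_n \,.
\]
Let $h_2(\delta) = -2\sqrt{\delta}$, and for $p \ge 3$ let $h_p(\delta)$ be the largest real zero of the polynomial $H_p(\cdot,\delta)$. This zero is shown to exist in \S\ref{sub:adm}. The distance from resonance is measured by
\[
\kappa_1 = a_{12}, \qquad \kappa_p = \tau - 2 \sqrt{\delta} \cos \left( \tfrac{\pi}{p} \right) \quad (p \ge 2).
\]
Both theorems use the sign condition
\begin{equation}
\alpha > 0 \ \text{ if } p = 1, \qquad\qquad a_{12} \alpha > 0 \ \text{ if } p \ge 2.
\label{eq:sign}
\end{equation}

\subsection{Generic grazing bifurcations}

The first result combines Theorems 2.2 and 2.3 of \cite{SiGh26}. For $p \ge 2$ it is Nordmark's conjecture.

\begin{theorem}[generic grazing]
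Let $p \ge 1$, and let \eqref{eq:ode}--\eqref{eq:reset} be $C^3$ with $\eta = 0$ fixed. Assume that Assumption \ref{as:graz} holds at $\eta = 0$, that $(\tau,\delta) \in \cT$ and $\beta \kappa_p \ne 0$, and that \eqref{eq:sign} holds. If $p \ge 2$, assume also $\tau > h_p(\delta)$. Then for each small $\mu$ with $\sgn(\mu) = \sgn(\beta \kappa_p)$ there is exactly one $p$-loop MPS. It is unstable and tends to $\Gamma_0$ as $\mu \to 0$. For small $\mu$ of the opposite sign there is none.
\label{th:generic}
\end{theorem}

\subsection{Resonant grazing bifurcations}

Let $P^p_1$ be the first component of the iterate $P^p$, and put
\[
B = [B_{ij}] = A^p, \qquad \Delta = \det(I - B), \qquad f_p = B_{12}', \qquad \xi_p = \partial_z^2 P^p_1(0,\zg;0,0).
\]
When $\kappa_p = 0$, define
\begin{align}
s_p^\pm &= (1 \mp B_{22}) \left( B_{11} \phi^2 \mp 1 \right) + \frac{\alpha^2 \omega^2 \xi_p}{(1 - B_{22}) \gamma},
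\label{eq:s} \\
c_{{\rm SN},p} &= \frac{(\alpha \omega f_p)^2 (\delta - \tau + 1)}{2 \beta \gamma \Delta s_p^+}, \qquad
c_{{\rm PD},p} = \frac{s_p^+}{s_p^-} \left( 2 - \frac{s_p^+}{s_p^-} \right) c_{{\rm SN},p} \,.
\label{eq:c}
\end{align}
For $p = 1$ we have $B = A$, $\Delta = \delta - \tau + 1$, and $f_1 = a_{12}'$. For $p \ge 2$ we show in \S\ref{sec:resonant} that
\begin{equation}
B = -\delta^{\frac{p}{2}} I, \qquad \Delta = \big( 1 + \delta^{\frac{p}{2}} \big)^2, \qquad
f_p = \frac{p \,a_{12} \delta^{\frac{p}{2} - 1} \kappa_p'}{2 \sin^2 \!\big( \frac{\pi}{p} \big)}.
\label{eq:resValues}
\end{equation}
With these values, \eqref{eq:s} and \eqref{eq:c} are exactly the coefficients of \cite{SiGh26}. As in that paper, a {\em saddle-node bifurcation} is a non-degenerate fold: at an MPS with multiplier $1$, two MPSs merge at a square-root rate in $\mu$ and disappear.

\begin{theorem}[resonant grazing]
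Let $p \ge 1$, and let \eqref{eq:ode}--\eqref{eq:reset} be $C^k$ with $k \ge 3$. Assume that Assumption \ref{as:graz} and \eqref{eq:sign} hold, that $(\tau,\delta) \in \cT$, and that
\[
\beta \ne 0, \qquad \kappa_p = 0, \qquad \kappa_p' \ne 0, \qquad s_p^\pm \ne 0.
\]
Then near $\eta = 0$ there are $C^{k-1}$ functions
\[
g_{{\rm SN},p}(\eta) = c_{{\rm SN},p} \eta^2 + \cO(\eta^3), \qquad
g_{{\rm PD},p}(\eta) = c_{{\rm PD},p} \eta^2 + \cO(\eta^3),
\]
with the following properties.
\begin{enumerate}
\item[(a)] If $\sgn(\eta) = \sgn(\kappa_p' s_p^+)$, a $p$-loop MPS has a saddle-node bifurcation at $\mu = g_{{\rm SN},p}(\eta)$.
\item[(b)] If $\sgn(\eta) = \sgn(\kappa_p' s_p^-)$, a $p$-loop MPS has the multiplier $-1$ at $\mu = g_{{\rm PD},p}(\eta)$.
\end{enumerate}
\label{th:resonant}
\end{theorem}

This contains Theorems 2.4 and 2.5 of \cite{SiGh26}, which require $k \ge 5$ and give $C^{k-2}$ functions.

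\section{A linear impact oscillator}
\label{sec:example}

This section is an illustration and is not used in the proofs. Take
\[
\ddot{x} + 2 \zeta \dot{x} + x + 1 = \cA \cos(\omega t), \qquad R(y,z) = (-\epsilon y, z),
\]
with $0 < \zeta < 1$ and $0 < \epsilon \le 1$, and let $\omega_1 = \sqrt{1 - \zeta^2}$. The grazing orbit $x = \cos(z - \zg) - 1$ occurs at $\cA_{\rm graz} = \sqrt{(1-\omega^2)^2 + 4 \zeta^2 \omega^2}$. Let $\mu = \cA - \cA_{\rm graz}$, and let $\eta$ be the offset of $\omega$ from resonance. Then $\gamma = \omega^2$, $\alpha = 1 + \epsilon$, $\beta = (\delta - \tau + 1)/\cA_{\rm graz}$, and
\[
B_{12} = \tfrac{\omega}{\omega_1} \,\re^{-2 \pi p \zeta/\omega} \sin \left( \tfrac{2 \pi p \omega_1}{\omega} \right).
\]
Theorem \ref{th:resonant} applies when $\frac{\omega_1}{\omega} = \frac{n}{2}$ for $p = 1$, and when $\frac{\omega_1}{\omega} = n + \frac{1}{2p}$ for $p \ge 2$, with $n$ an integer. In both cases $p$ forcing periods multiply every deviation from the grazing orbit by the scalar $\sigma = \re^{-2 \pi p \zeta/\omega} \cos \big( \frac{2 \pi p \omega_1}{\omega} \big)$. Hence $B = \sigma I$ and $f_p = -2 \pi p \sigma/\omega$.

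After $p$ periods the orbit of $(0,0,\zg + w)$ has $(x,y) = (\sigma - 1)(1 - \cos w, \,\omega \sin w)$. Its nearby peak is $x + \frac{y^2}{2\gamma} + \cO(w^3)$, so $\xi_p = \sigma(\sigma - 1)$. Therefore
\[
s_p^\pm = \mp (1 \pm \epsilon \sigma)^2, \qquad
c_{{\rm SN},p} = -\frac{2 \pi^2 p^2 \cA_{\rm graz}}{\omega^2} \left( \frac{(1+\epsilon) \sigma}{(1 - \sigma)(1 + \epsilon \sigma)} \right)^2 .
\]
For $\zeta = 0.02$, $\epsilon = 0.9$, $p = 2$, and $n = 1$, we get $c_{{\rm SN},2} \approx -244.5$ and $c_{{\rm PD},2} \approx 21.35$. These are the values matched to numerical continuation in \cite{SiGh26}.

\section{Calculations for generic grazing}
\label{sec:generic}

In \S\ref{sub:local}--\ref{sub:mult} we construct the branch of MPSs and describe its multipliers. These subsections serve both theorems. In \S\ref{sub:adm} and \S\ref{sub:main} we complete the proof of Theorem \ref{th:generic}.

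From now on the system is $C^k$ with $k \ge 3$, Assumption \ref{as:graz} holds, $(\tau,\delta) \in \cT$, and $\beta \ne 0$. For Theorem \ref{th:generic} we simply regard the system as independent of $\eta$. Let $e_1, e_2$ be the standard basis vectors, and put
\[
\nu = \frac{\alpha \omega}{\gamma}, \qquad q = (I - A)^{-1} b, \qquad \rho = e_1^{\sf T} q = \frac{\beta}{\delta - \tau + 1}.
\]
Since $|\lambda_1|, |\lambda_2| < 1$, both $\delta - \tau + 1$ and $\Delta$ are positive. Since $b = (I-A)q$, at the grazing point
\begin{equation}
\rD P^p = B, \qquad \partial_\mu P^p = (I - B) q.
\label{eq:iterate}
\end{equation}

\subsection{Low-velocity impacts}
\label{sub:local}

For $(y,z)$ near $(0,\zg)$, follow \eqref{eq:ode} from $(0,y,z)$ for a short time, forwards or backwards, until it meets $\Pi$. Call the resulting point $\Pin(y,z)$, and let $\Pout = \Pin \circ R$. Because $\dot{y} < 0$, both maps are $C^k$ in all variables and parameters, by the implicit function theorem. In the next lemma $\gamma$, $\phi$, $\psi$, $\omega$, and $\nu$ are evaluated at the point $(0,0,z)$ and the current parameter values, and the errors are locally uniform.

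\begin{lemma}
We have
\[
\Pin = \begin{bmatrix} \frac{y^2}{2\gamma} + \cO(y^3) \\[1mm] z + \frac{\omega y}{\gamma} + \cO(y^2) \end{bmatrix}, \qquad
\Pout = \begin{bmatrix} \frac{\phi^2 y^2}{2\gamma} + \cO(y^3) \\[1mm] z + \frac{\omega y}{\gamma} - \nu y + \cO(y^2) \end{bmatrix},
\]
and consequently $\det \rD \Pin = \frac{y}{\gamma} + \cO(y^2)$ and $\det \rD \Pout = \frac{\phi^2 y}{\gamma} + \cO(y^2)$.
\label{le:local}
\end{lemma}

\begin{proof}
The velocity vanishes after a time $t = \frac{y}{\gamma} + \cO(y^2)$. At this time the position is $y t - \frac{\gamma t^2}{2} + \cO(y^3)$ and the phase is $z + \omega t$, which gives $\Pin$. Substituting $R(y,z) = (-\phi y, z + \psi y) + \cO(y^2)$ gives $\Pout$. The first component of each map is $C^3$ and vanishes on $y = 0$ together with its $y$-derivative, so its $z$-derivative is $\cO(y^2)$. The determinants follow.
\end{proof}

\subsection{The branch of zeros of the VIVID function}
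\label{sub:branch}

The VIVID function \cite{GhSi25} is the $C^k$ map
\[
V(y,z;\mu,\eta) = P^p(\Pout(y,z)) - \Pin(y,z).
\]
Write $(x_j,z_j) = P^j(\Pout(y,z))$ for $j = 0,\ldots,p$. The orbit $\Gamma_0$ lies in $x < 0$ except at the grazing point, so nearby orbits can reach the wall only near that point. There $x(t)$ is strictly concave and peaks on $\Pi$. Hence the impact point of any $p$-loop MPS is a zero of $V$ with small $y > 0$. Conversely, such a zero yields a $p$-loop MPS if it is admissible, that is, if $x_j < 0$ for $0 < j < p$.

\begin{lemma}
Near $(0,\zg;0,0)$, the zeros of $V$ form a $C^k$ branch $z = Z(y,\eta)$, $\mu = M(y,\eta)$, with $Z(0,\eta) = z_{{\rm graz},\eta}$ and $M(0,\eta) = 0$. Regard $x_j$, $z_j$, and $K = \det [ \partial_z V, \, \partial_\mu V ]$ as functions of $(y,\eta)$ on this branch. At $y = 0$, with all constants evaluated at $\eta$,
\begin{gather}
K = \rho \Delta, \qquad \partial_y M = \frac{\nu B_{12}}{\rho \Delta}, \qquad
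\partial_y (x_0,z_0) = \nu (B - I)^{-1} e_2 + q \,\partial_y M,
\label{eq:slope} \\
\partial_y x_j = \nu u_j, \qquad \text{where} \quad u_j = e_1^{\sf T} (A^j - I)(B - I)^{-1} e_2 \,.
\label{eq:u}
\end{gather}
If $\nu u_j < 0$ at $\eta = 0$ for all $0 < j < p$, then every point of the branch with small $y > 0$ and small $\eta$ is admissible.
\label{le:branch}
\end{lemma}

\begin{proof}
On $y = 0$ we have $V = P^p(0,z) - (0,z)$. So at a grazing point $V = 0$, and \eqref{eq:iterate} gives
\[
K = \det \big[ (B-I) e_2, \, -(B-I) q \big] = \rho \Delta \ne 0.
\]
The implicit function theorem provides the branch, and its uniqueness clause gives the values at $y = 0$.

Let $v_j = \partial_y (x_j,z_j) - q \,\partial_y M$ at $y = 0$. The chain rule and $b = (I-A)q$ give $v_{j+1} = A v_j$. On the branch, $(x_p,z_p) - (x_0,z_0) = \Pin - \Pout$, so Lemma \ref{le:local} gives
\[
(B - I) v_0 = v_p - v_0 = \nu e_2 \,.
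\]
This is the last formula in \eqref{eq:slope}. Its first component reads $0 = -\frac{\nu B_{12}}{\Delta} + \rho \,\partial_y M$, because $\partial_y x_0 = 0$. For the same reason $\partial_y x_j = e_1^{\sf T} (v_j - v_0) = \nu u_j$. Finally $x_j(0,\eta) = 0$, so $x_j = (\nu u_j + o(1)) y$ as $(y,\eta) \to (0,0)$.
\end{proof}

\subsection{Stability multipliers}
\label{sub:mult}

On the branch let $L = \rD (P^p \circ \Pout)$ and $N = \rD \Pin$, and define
\[
\chi^\pm(y,\eta) = \det(L \mp N).
\]
These functions are $C^{k-1}$ on a full neighbourhood of $(y,\eta) = (0,0)$. Below, $\cO(\ell)$ is short for $\cO \big( (|y| + |\eta|)^\ell \big)$.

\begin{lemma}
An admissible MPS on the branch has the multiplier $\pm 1$ if and only if $\chi^\pm = 0$. Moreover,
\begin{equation}
\chi^+ = K \,\partial_y M, \qquad\qquad
\chi^+ + \chi^- = \tfrac{2}{\gamma} \left( 1 + \phi^2 \delta^p \right) y + \cO(2).
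\label{eq:chi}
\end{equation}
\label{le:mult}
\end{lemma}

\begin{proof}
By Lemma \ref{le:local},
\begin{equation}
\det N = \left( \tfrac{1}{\gamma} + \cO(1) \right) y, \qquad \det L = \left( \tfrac{\phi^2 \delta^p}{\gamma} + \cO(1) \right) y,
\label{eq:dets}
\end{equation}
so $N$ is invertible for small $y > 0$. The return map near the MPS is $P^p \circ \Pout \circ \Pin^{-1}$, with Jacobian matrix $U = L N^{-1}$. Thus
\begin{equation}
\det(U \mp I) = \frac{\chi^\pm}{\det N},
\label{eq:U}
\end{equation}
which proves the first claim. Differentiating $V = 0$ along the branch gives
$\partial_y V = -(\partial_y Z) \,\partial_z V - (\partial_y M) \,\partial_\mu V$,
and hence $\chi^+ = \det [\partial_y V, \, \partial_z V] = K \,\partial_y M$. The last claim follows from \eqref{eq:dets} and the identity
$\det(L - N) + \det(L + N) = 2 \det L + 2 \det N$,
which holds for all $2 \times 2$ matrices.
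\end{proof}

\subsection{Admissibility}
\label{sub:adm}

By the Cayley--Hamilton theorem, the entries of $A^n$ obey the same recurrence as $S_n$. Thus $(A^n)_{12} = a_{12} S_n$. Put $r = \sqrt{\delta}$. If $\tau \ge 2r$, the eigenvalues are positive and $S_n > 0$ for all $n \ge 1$. If $|\tau| < 2r$, then
\begin{equation}
\tau = 2 r \cos \theta, \qquad \lambda_{1,2} = r \re^{\pm \ri \theta}, \qquad S_n = \frac{r^{n-1} \sin(n \theta)}{\sin \theta},
\label{eq:polar}
\end{equation}
for some $\theta \in (0,\pi)$.

\begin{lemma}
Let $p \ge 2$, $a_{12} \ne 0$, and $\tau > h_p(\delta)$. Then $\sgn(S_p) = \sgn(\kappa_p)$, and $u_j/a_{12} < 0$ for all $0 < j < p$.
\label{le:adm}
\end{lemma}

\begin{proof}
\myStep{1}{Bound the angle.}
Let $p \ge 3$. At $\theta = \frac{2\pi}{p}$, pairing the terms $n$ and $p - n$ gives
\[
H_p \sin \theta = \sum_{1 \le n < p/2} \left( r^{1-n} - r^{1-p+n} \right) \sin(n \theta) < 0,
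\]
whereas $H_p > 0$ for $\tau \ge 2r$. So $h_p$ exists, it exceeds $2 r \cos \big( \frac{2\pi}{p} \big)$, and $H_p > 0$ for $\tau > h_p$. For $p = 2$ we have $H_2 = 1$ and $h_2 = 2 r \cos \pi$. Hence for every $p \ge 2$ our hypothesis implies
\begin{equation}
H_p > 0, \qquad \text{and either } \tau \ge 2r \text{ or } 0 < \theta < \tfrac{2\pi}{p}.
\label{eq:range}
\end{equation}
In the first case $S_p$ and $\kappa_p$ are both positive. In the second both have the sign of $\frac{\pi}{p} - \theta$.

\myStep{2}{Find the signs of the first and last differences.}
Let $C = I + A + \cdots + A^{p-1}$. Then $(I - A) C = I - B$, so $\det C > 0$, and
\[
d_j := \frac{u_{j+1} - u_j}{a_{12}} = \frac{(A^j C^{-1})_{12}}{a_{12}}.
\]
Note that $A^{p-1} C^{-1}$ is the inverse of $I + A^{-1} + \cdots + A^{1-p}$. Using the rule $(X^{-1})_{12} = -X_{12}/\det X$, we obtain
\[
d_0 = -\frac{S_1 + \cdots + S_{p-1}}{\det C}, \qquad d_{p-1} = \frac{\delta^{p-2} H_p}{\det C}.
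\]
By \eqref{eq:range}, the terms $S_1, \ldots, S_{p-1}$ are positive up to some index $m$ and non-positive after it. Since $\delta < 1$, each satisfies $S_n \ge \delta^{m-n} S_n$, so their sum is at least $\delta^{m-1} H_p > 0$. Therefore $d_0 < 0 < d_{p-1}$.

\myStep{3}{Count zeros.}
The $d_j$ also obey the recurrence for $S_n$. So $d_j = d(j)$, where $d(t)$ is a non-zero real function of one of the forms
\[
c_1 \lambda_1^t + c_2 \lambda_2^t, \qquad (c_1 + c_2 t) \lambda_1^t, \qquad c_1 r^t \sin(\theta t + c_2).
\]
The first two forms occur for $\tau \ge 2r$ and have at most one zero. The third has simple zeros spaced $\frac{\pi}{\theta} > \frac{p}{2}$ apart, so at most two lie in $[0,p-1]$. Since $d(0) < 0 < d(p-1)$, in every case $d$ has exactly one zero in this interval. Thus the sequence $u_j/a_{12}$ first falls and then rises. It starts and ends at $u_0 = u_p = 0$, so it is negative in between.
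\end{proof}

\subsection{Main argument for generic grazing}
\label{sub:main}

\begin{proof}[Proof of Theorem \ref{th:generic}]
By \eqref{eq:sign} and Lemma \ref{le:adm}, $\nu u_j < 0$ for $0 < j < p$, and $\nu B_{12} = \nu a_{12} S_p$ has the sign of $\kappa_p$. (For $p = 1$ the first statement is vacuous and the second is immediate.) By Lemma \ref{le:branch}, the $p$-loop MPSs are then precisely the points of the branch with small $y > 0$, and $\partial_y M(0,0)$ has the sign of $\beta \kappa_p$. So $y \mapsto M(y,0)$ is locally invertible, which gives the claims on existence, uniqueness, and convergence.

As $y \to 0$ we have $\chi^+ \to \nu B_{12} \ne 0$ and $\det N \to 0$. By \eqref{eq:U}, $|\det(U - I)| \to \infty$. Hence a multiplier tends to infinity in modulus, and the MPS is unstable.
\end{proof}

\section{Calculations for resonant grazing}
\label{sec:resonant}

\begin{proof}[Proof of Theorem \ref{th:resonant}]
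We use Lemmas \ref{le:local}--\ref{le:mult} and the formula \eqref{eq:polar}. Lemma \ref{le:adm} is not needed.

\myStep{1}{Evaluate the linear terms.}
We claim that $B_{12} = 0$, that $\sgn(\alpha f_p) = \sgn(\kappa_p')$, and that the branch is admissible for small $y > 0$. For $p = 1$ this is immediate. For $p \ge 2$, the condition $\kappa_p = 0$ means $\theta = \frac{\pi}{p}$. So $A$ has distinct eigenvalues with $p^{\rm th}$ power $-r^p$, and $B = -r^p I$. Differentiating $B_{12} = a_{12} S_p$ and $\kappa_p = 2 r \big( \cos \theta - \cos \frac{\pi}{p} \big)$ gives
\[
f_p = -\frac{p \,a_{12} r^{p-1} \theta'}{\sin \theta}, \qquad \kappa_p' = -2 r \theta' \sin \theta.
\]
This proves \eqref{eq:resValues}, and $\sgn(\alpha f_p) = \sgn(\kappa_p')$ by \eqref{eq:sign}. Also, for $0 < j < p$,
\[
\nu u_j = -\frac{\nu a_{12} S_j}{1 + r^p} < 0,
\]
because $0 < j \theta < \pi$. Admissibility follows from Lemma \ref{le:branch}.

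\myStep{2}{Expand $M$.}
Since $B_{12} = 0$, we have $\Delta = (1 - B_{11})(1 - B_{22})$ and $\delta^p = B_{11} B_{22}$. By \eqref{eq:slope}, at the origin $\partial_y M = 0$ and $\partial_\eta \partial_y M = \frac{\nu f_p}{\rho \Delta}$. As $M(0,\eta) = 0$, the only quadratic term still unknown is $y^2$.

To find it, set $\eta = 0$. On the branch $\mu = \cO(y^2)$, and Lemma \ref{le:local} and \eqref{eq:slope} give
\[
x_0 = \frac{\phi^2 y^2}{2\gamma} + \cO(y^3), \qquad x_p = \frac{y^2}{2\gamma} + \cO(y^3), \qquad
z_0 - \zg = -\frac{\nu y}{1 - B_{22}} + \cO(y^2).
\]
Now expand $x_p = P^p_1(x_0,z_0;\mu,0)$ using \eqref{eq:iterate}. Quadratic terms containing $x_0$ or $\mu$ are $\cO(y^3)$, so
\[
x_p = B_{11} x_0 + (1 - B_{11}) \rho \mu + \tfrac{1}{2} \xi_p (z_0 - \zg)^2 + \cO(y^3).
\]
Substituting and multiplying by $\gamma (1 - B_{22})$, we get $\gamma \rho \Delta \mu = -\frac{1}{2} s_p^+ y^2 + \cO(y^3)$ by \eqref{eq:s}. Altogether,
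\begin{equation}
\gamma \rho \Delta \, M(y,\eta) = \alpha \omega f_p \,\eta y - \tfrac{1}{2} s_p^+ y^2 + \cO(3).
\label{eq:M}
\end{equation}

\myStep{3}{Read off both curves.}
By \eqref{eq:s}, $s_p^- = s_p^+ + 2 (1 + \phi^2 \delta^p)$. Since $K(0,0) = \rho \Delta$, the two identities \eqref{eq:chi} turn \eqref{eq:M} into
\[
\gamma \chi^+ = \alpha \omega f_p \eta - s_p^+ y + \cO(2), \qquad
\gamma \chi^- = s_p^- y - \alpha \omega f_p \eta + \cO(2).
\]
By the implicit function theorem, $\chi^\pm$ vanishes precisely on a $C^{k-1}$ curve
\[
y = Y^\pm(\eta) = \frac{\alpha \omega f_p}{s_p^\pm} \,\eta + \cO(\eta^2).
\]
By Step 1, $Y^\pm(\eta) > 0$ for small $\eta$ with $\sgn(\eta) = \sgn(\kappa_p' s_p^\pm)$. For such $\eta$ we have an admissible MPS, and by Lemma \ref{le:mult} it has the multiplier $\pm 1$. It occurs at
\[
\mu = M(Y^\pm(\eta),\eta) = \frac{(\alpha \omega f_p)^2}{2 \gamma \rho \Delta s_p^+} \,\frac{s_p^+}{s_p^\pm} \left( 2 - \frac{s_p^+}{s_p^\pm} \right) \eta^2 + \cO(\eta^3).
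\]
These two $C^{k-1}$ functions are $g_{{\rm SN},p}$ and $g_{{\rm PD},p}$, and their coefficients are \eqref{eq:c}. Finally, at $y = Y^+(\eta)$ we have $\partial_y M = 0$ by \eqref{eq:chi}, and $\partial_y^2 M \ne 0$ by \eqref{eq:M}. So the branch has a non-degenerate fold there, which is the saddle-node bifurcation.
\end{proof}

\begin{remark}
By \eqref{eq:dets}, the product of the two multipliers tends to $\phi^2 \delta^p$. So on the saddle-node curve the second multiplier is off the unit circle for small $\eta$, unless $\phi^2 \delta^p = 1$. That exception cannot arise when $\phi \le 1$.
\end{remark}

\section{Discussion}
\label{sec:conc}

We have derived the generic and resonant grazing theorems from one scalar function, $\mu = M(y,\eta)$. Its slope at $y = 0$ decides on which side of grazing the MPS is born, and resonance is the vanishing of this slope. The saddle-node curve is the fold of $M$. The multiplier $-1$ is then located using only the determinants \eqref{eq:dets}. This explains the relation between $c_{{\rm SN},p}$ and $c_{{\rm PD},p}$, and why it has the same form for every $p$: the two numbers are values of the one quadratic \eqref{eq:M}, taken along two lines through the origin.

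Two questions left open in \cite{SiGh26} are not addressed here. Theorem \ref{th:resonant}(b) locates the multiplier $-1$, but does not establish the non-degeneracy or criticality of the period-doubling bifurcation. Also, Theorem \ref{th:generic} does not cover $\tau < h_p(\delta)$. Lemma \ref{le:branch} remains valid in that range, but the function $d(t)$ may have more zeros, so a finer count would be required.

\end{document}
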